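\documentclass[10pt]{amsart}
\usepackage[margin=1.4in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\usepackage[parfill]{parskip}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\begin{document}
\title[Small gaps between zeros by a sum of residues]{Small gaps between zeros of Dirichlet $L$-functions by a sum of residues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof that the normalised spacings between consecutive zeros of a fixed primitive Dirichlet $L$-function have lower limit at most $1/2$. This unconditional theorem is due to Durkan and Pearce-Crump, and the bound for the zeta-function was found independently by Bondarenko and Heap. If it were false, every term of a certain sum over zeros would be nonnegative. One contour integral shows that the sum is negative.
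\end{abstract}
\maketitle

\section{Introduction and main result}\label{sec:results}

How closely the zeros of an $L$-function can approach one another is an old question. Take a primitive Dirichlet character $\chi$ modulo $Q\ge1$, so that $L(s,\chi)=\zeta(s)$ when $Q=1$. List the ordinates of the zeros of $L(s,\chi)$ in the upper half-plane as $\gamma_1\le\gamma_2\le\cdots$, repeating each zero according to its multiplicity. Near height $T$ they are on average $2\pi/\log T$ apart, and small spacings are measured by
$$
\mu=\liminf_{n\to\infty}\frac{(\gamma_{n+1}-\gamma_n)\log\gamma_n}{2\pi}.
$$
One expects that $\mu=0$. We give a new proof of the main theorem of Durkan and Pearce-Crump \cite[Theorem~1]{DPC}.

\begin{theorem}\label{thm:small}
Let $\chi$ be any primitive Dirichlet character. Then $\mu\le1/2$.
\end{theorem}

No hypothesis on the zeros is made. The two further theorems of \cite{DPC}, on positive proportions and on large gaps under the Riemann Hypothesis, are not considered here.

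For $\zeta(s)$, on the Riemann Hypothesis, the bound $\mu<0.5179$ of Montgomery and Odlyzko \cite{MO} was lowered to $0.5172$ by Conrey, Ghosh and Gonek \cite{CGG} and, after several refinements, to $0.50895$ by Inoue \cite{Inoue}. Two independent papers then reached $1/2$. Durkan and Pearce-Crump \cite{DPC} find all the weighted moments of a difference of logarithms of the completed $L$-function, and solve a moment problem on two lines by operator calculus. Bondarenko and Heap \cite{BH} have a much shorter argument, written for $\zeta(s)$ under the Riemann Hypothesis, which is the simplest known to us. They use the Hadamard product to express the argument of a quotient of shifted zeta-functions as a Poisson integral of a zero count. A conformal map turns this into a pointwise bound in a rectangle, and three mean values contradict that bound through the Cauchy--Schwarz inequality. There is also a later preprint of Lamzouri \cite{Lamzouri} on the distribution of small gaps, whose text we have not been able to consult.

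Our starting point is an observation of Bui, Goldston, Milinovich and Montgomery \cite[Section~5]{BGMM}: for Hardy's function, $Z'(\gamma)Z(\gamma+h)\ge0$ if no zero follows $\gamma$ within distance $h$. Averaging this product with a mollifier shorter than $T^{1/2}$, they obtained the bound $0.991$ for gaps between distinct zeros, on the Riemann Hypothesis. In proving Theorem~\ref{thm:small} we may assume that the high zeros are simple, so we can \emph{divide} by the derivative instead of multiplying by it. The sign is unchanged, but the terms are now the residues of a quotient of shifted $L$-functions.

The arithmetic which evaluates their sum is that of \cite{BH}. From that paper we take the use of a shifted quotient, its exact action on twisted M\"obius coefficients, and the length of the Dirichlet polynomial, and we arrive at the same main term. The remark that zeros off the critical line give repeated ordinates is used as in \cite{DPC}. Sums of $1/\zeta'(\rho)$ against long M\"obius polynomials appear, for another purpose, in work of Milinovich and Ng \cite{MN}.

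The gain is that the gap assumption is used only to read off the sign of a real function just after a zero. The pointwise bound of \cite[Lemma~1]{BH} is no longer needed, and neither are the Poisson integral, the conformal map and the passage to the boundary which produce it. One mean value replaces three. In exchange, our contour has to cross the critical strip, which it does at the height familiar from the proof of the explicit formula.

\section{Overview of the proof}\label{sec:sketch}

Fix an integer $k\ge1$, let $T$ be large, and put
\begin{equation}\label{eq:parameters}
\sigma=1+\frac1k,\qquad N=T^{1/\sigma},\qquad h=\frac{\pi}{\log N}=\frac{\pi\sigma}{\log T}.
\end{equation}
Thus $h$ is $\sigma/2$ times the mean spacing. With $\mu(n)$ denoting the M\"obius function, let
$$
M(s)=\sum_{n\le N}\frac{\mu(n)\chi(n)}{n^{s+ih}},\qquad w(z)=z^ke^{-z/T}.
$$
Let $\Xi(t)$ be the completed $L$-function at $1/2+it$, normalised to be real. We study
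\begin{equation}\label{eq:S}
S=\sum_{Y<\gamma<U}\frac{\Xi(\gamma+h)}{\Xi'(\gamma)}\,\bigl|M(\tfrac12+i\gamma)\bigr|^2\,w(\gamma),
\end{equation}
where $\gamma$ runs over ordinates, $Y$ is fixed, and $U$ is close to $T\log^3T$. If $\mu>\sigma/2$, no term is negative. However, $S$ turns out to be asymptotic to a positive constant times $\cos(\pi\sigma/2)\,T^{k+1}\log T$, and the cosine is negative because $1<\sigma\le2$.

Section~\ref{sec:preliminaries} records the classical facts that we use. In Section~\ref{sec:residues} we write $S$ as an integral over $\operatorname{Re}s=\sigma$, and in Section~\ref{sec:integral} we integrate term by term. Section~\ref{sec:completion} compares the signs.

\section{Preliminary estimates}\label{sec:preliminaries}

Write $s=u+it$ and $L(s)=L(s,\chi)$. Implied constants may depend on $\chi$, $k$ and $Y$. Let $a=0$ or $1$ according as $\chi$ is even or odd, and put
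$$
\xi(s)=G(s)L(s),\qquad G(s)=\eta\left(\frac Q\pi\right)^{s/2}\Gamma\left(\frac{s+a}2\right).
$$
For a suitable constant $\eta$ of modulus one, the functional equation \cite[Section~10.1]{MV} reads
\begin{equation}\label{eq:reflection}
\xi(1-\overline s)=\overline{\xi(s)}.
\end{equation}
In particular $\Xi(t)=\xi(1/2+it)$ is real. In the half-plane $t>0$, the function $\xi$ is holomorphic and has the same zeros as $L$, all with $0\le u\le1$.

\begin{lemma}\label{lem:classical}
The following hold uniformly for $-1\le u\le2$ and $0<h\le1$.
\begin{enumerate}
\item[(i)] For $t\ge1$, we have $G(s+ih)/G(s)=e^{-\pi h/4}(Qt/2\pi)^{ih/2}\bigl(1+O(1/t)\bigr)$.
\item[(ii)] Each interval $[V,V+1]$ with $V\ge2$ contains a number $U$, not an ordinate, such that $|\xi(s+ih)/\xi(s)|\le\exp(O(\log^2V))$ when $t=U$.
\item[(iii)] There is a constant $C_Q>0$ such that, for $x\ge1$,
$$
\sum_{n\le x}\frac{|\mu(n)\chi(n)|^2}{n^{1-ih}}=C_Q\,\frac{x^{ih}-1}{ih}+O(1).
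$$
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Stirling's formula gives $(G'/G)(s)=\frac12\log(Qt/2\pi)+i\pi/4+O(1/t)$. Integrate from $s$ to $s+ih$.

(ii) By \cite[Lemmas~12.2 and~12.7]{MV}, there is a $U\in[V,V+1]$ with $(L'/L)(u+iU)\ll\log^2V$ for $-1\le u\le2$. Integrating from $u=2$ gives $|1/L(u+iU)|\le\exp(O(\log^2V))$. Now use (i) and the polynomial growth of $L$ in vertical strips.

(iii) The number of squarefree $n\le x$ coprime to $Q$ is $C_Qx+O(\sqrt x)$, where $C_Q=6\pi^{-2}\prod_{p\mid Q}p/(p+1)$, as one sees from $\mu(n)^2=\sum_{d^2\mid n}\mu(d)$. Apply partial summation.
\end{proof}

\section{Beginning the proof}\label{sec:residues}

Fix a number $Y\ge1$ which is not an ordinate, and take $U$ from Lemma~\ref{lem:classical}(ii) with $V=T\log^3T$. Define
$$
F(s)=\frac{\xi(s+ih)}{\xi(s)}\,M(s)\,\overline{M(1-\overline s)}\;w\!\left(\frac{s-1/2}{i}\right),
\qquad I=\int_Y^UF(\sigma+it)\,dt.
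$$
The function $F$ is meromorphic, and \eqref{eq:reflection} gives $F(1-\overline s)=\overline{F(s)}$.

\begin{proposition}\label{prop:residues}
If every zero above height $Y$ is simple and lies on the critical line, then $\pi S=\operatorname{Im}I+O(T^2)$.
\end{proposition}
\begin{proof}
Integrate $F$ counterclockwise around the rectangle $1-\sigma\le u\le\sigma$, $Y\le t\le U$. Since $\Xi'(\gamma)=i\xi'(1/2+i\gamma)$, the residues add up to $iS$, so the integral equals $-2\pi S$. By the symmetry of $F$, the vertical sides contribute $iI-i\overline I=-2\operatorname{Im}I$.

Throughout the rectangle, $|M(s)|$ and $|M(1-\overline s)|$ are at most $\sum_{n\le N}n^{\sigma-1}\le N^\sigma=T$. The bottom side is a fixed segment free of zeros, so $F\ll T^2$ there. On the top side, the factor $w$ is $O(U^ke^{-U/T})$, and Lemma~\ref{lem:classical}(ii) gives $|F|\le\exp(-\log^3T+O(\log^2T))\ll1$.
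\end{proof}

\section{Evaluating the integral}\label{sec:integral}

This calculation takes place in the half-plane of absolute convergence and assumes nothing about the zeros.

\begin{proposition}\label{prop:integral}
As $T\to\infty$,
$$
I=\frac{2C_Q\,k!\,T^{k+1}}h\left(ie^{i\pi\sigma/2}+O(h)\right).
$$
\end{proposition}
\begin{proof}
By M\"obius inversion, the Dirichlet series of $L(s+ih)M(s)$ consists of the term $1$ and terms of index greater than $N$. Multiplying by the series for $1/L(s)$, we obtain
$$
\frac{L(s+ih)M(s)}{L(s)}=\sum_{m\ge1}\frac{b_m}{m^s},\qquad b_m=\mu(m)\chi(m)\quad\text{for }m\le N,
$$
and $\sum_m|b_m|m^{-\sigma}\le\zeta(\sigma)^3$. Hence, for $s=\sigma+it$,
\begin{equation}\label{eq:D}
D(t):=\frac{L(s+ih)M(s)}{L(s)}\,\overline{M(1-\overline s)}
=\sum_{m\ge1}\sum_{n\le N}\frac{b_m\,\mu(n)\overline{\chi(n)}}{m^\sigma\,n^{1-\sigma-ih}}\left(\frac mn\right)^{-it}.
\end{equation}
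The absolute values of the terms in \eqref{eq:D} have sum at most $\zeta(\sigma)^3N^\sigma\ll T$.

By Lemma~\ref{lem:classical}(i) and the definition of $w$, for $t\ge1$ we have
$$
F(\sigma+it)=\kappa\,D(t)\,t^{k+ih/2}e^{-t/T}\bigl(1+O(1/t)\bigr),
$$
where $\kappa=e^{-\pi h/4}(Q/2\pi)^{ih/2}e^{i(\sigma-1/2)/T}=1+O(h)$ does not depend on $t$. As $D(t)\ll T$, the term $O(1/t)$ contributes $\ll T\int_0^\infty t^{k-1}e^{-t/T}dt\ll T^{k+1}$ to $I$. Extending the remaining integral over $(0,Y)$ and $(U,\infty)$ costs $O(T)$, since $Y$ is fixed and $U\ge T\log^3T$. With $\nu=k+1+ih/2$, it follows that
\begin{equation}\label{eq:I}
I=\kappa\int_0^\infty D(t)\,t^{\nu-1}e^{-t/T}\,dt+O(T^{k+1}).
\end{equation}

We insert \eqref{eq:D} and integrate term by term, using Euler's integral
$$
\int_0^\infty\left(\frac mn\right)^{-it}t^{\nu-1}e^{-t/T}\,dt=\Gamma(\nu)\left(\frac1T+i\log\frac mn\right)^{-\nu},
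$$
in which the power has its principal value. If $m\ne n$ and $n\le N$, then $|\log(m/n)|\ge1/(2N)$, so this integral is $\ll N^{k+1}=T^k$. These terms therefore contribute $O(T^{k+1})$ in total. The terms with $m=n$ give
$$
\Gamma(\nu)\,T^\nu\sum_{n\le N}\frac{|\mu(n)\chi(n)|^2}{n^{1-ih}}
=\Gamma(\nu)\,T^{k+1}e^{i\pi\sigma/2}\left(\frac{2iC_Q}h+O(1)\right),
$$
by Lemma~\ref{lem:classical}(iii), because $N^{ih}=-1$ and $T^{ih/2}=e^{i\pi\sigma/2}$ by \eqref{eq:parameters}. Since $\kappa\,\Gamma(\nu)=k!+O(h)$, the proposition follows from \eqref{eq:I}.
\end{proof}

\section{Completing the proof}\label{sec:completion}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Assume that $\mu>1/2$. Choose $k$ and $c$ so that $\sigma/2<c<\mu$, where $\sigma=1+1/k$. Then choose $Y\ge1$, not an ordinate, such that
\begin{equation}\label{eq:gaps}
\gamma_{n+1}-\gamma_n>\frac{2\pi c}{\log\gamma_n}\qquad\text{whenever }\gamma_n>Y.
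\end{equation}
No ordinate above $Y$ is repeated, so the zeros above this height are simple. They also lie on the critical line, since by \eqref{eq:reflection} a zero $\rho$ off the line would share its ordinate with the different zero $1-\overline\rho$. Propositions~\ref{prop:residues} and~\ref{prop:integral} now give
\begin{equation}\label{eq:negative}
S=\frac{2C_Q\,k!\,T^{k+1}}{\pi h}\left(\cos\frac{\pi\sigma}2+O(h)\right)<0
\end{equation}
for all large $T$, as $1<\sigma\le2$.

On the other hand, $\log U\sim\log T$, so $2\pi c/\log U>\pi\sigma/\log T=h$ for large $T$. By \eqref{eq:gaps}, for each ordinate $\gamma\in(Y,U)$ the real function $\Xi$ has no zero in $(\gamma,\gamma+h]$. On that interval it therefore has the sign of $\Xi'(\gamma)$, and $\Xi(\gamma+h)/\Xi'(\gamma)>0$. Every term of \eqref{eq:S} is thus nonnegative, contradicting \eqref{eq:negative}.
\end{proof}

\end{document}
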